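\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Tingley's problem on uniform algebras]
{An elementary solution of Tingley's problem on uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hatori, Oi and Shindo Togashi that every isometry of the unit sphere of one uniform algebra onto that of another is the restriction of a real-linear weighted composition operator. It rests on a single inequality on the Shilov boundary, and uses neither maximal convex sets, nor the Choquet boundary, nor a lemma of Bishop type.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Does every surjective isometry between the unit spheres of two Banach spaces have a real-linear extension? The question goes back to Tingley \cite{tingley}, and for a long time it was answered one class of spaces at a time. Wang \cite{wang} treated the spaces $C_0(\Omega)$, and Mori and Ozawa \cite{moriozawa} treated unital $C^*$-algebras with an arbitrary target space. The survey \cite{peralta} describes many other cases. In September 2026 a positive solution for all Banach spaces was announced in the preprint \cite{openai}. According to its abstract, the proof realizes a maximal defect in a possibly enlarged pair of spaces and aligns extremal chords by means of Darbo's fixed point theorem.

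The case of uniform algebras is due to Hatori, Oi and Shindo Togashi \cite{host}. Their proof starts from the theorem of Cheng, Dong and Tanaka \cite{chengdong,tanaka} that maximal convex subsets of the spheres are preserved. It identifies these subsets with the sets $\{f:\|f\|=1,\ f(x)=\lambda\}$, where $x$ is in the Choquet boundary and $|\lambda|=1$. It then needs a two-point interpolation lemma and an additive Bishop's lemma, both proved with infinite series of peaking functions.

Hatori \cite{hatori} used the same two lemmas to allow any complex Banach space as the target. Cueto-Avellaneda, Hirota, Miura and Peralta \cite{chmp} found another proof, which also covers algebras without unit. They avoid the theorem of Cheng, Dong and Tanaka by showing directly that the above sets are preserved, and they finish with a series of Bishop type. Enami, Hirota, Matsuzaki and Miura \cite{ehmm} have recently refined the additive Bishop's lemma in order to treat phase-isometries.

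In this paper we prove the theorem of \cite{host}, including the form of the extension, without any of these tools. The idea is as follows. Let $T$ be the isometry, and let $u$ be a function of norm one which is small outside a neighborhood of a point $x$. Since $\|T(u)-T(-u)\|=2$, the functions $T(u)$ and $T(-u)$ take opposite unimodular values at some point $y$. Comparing $T(f)$ with both of them at $y$ bounds $T(f)(y)$ in terms of $f(x)$. This bound (Lemma \ref{key}), applied to $T$ and to $T^{-1}$, determines $T$. We never require $u$ to peak at $x$ itself, and we never move $f$ into a face of the sphere. For this reason the only fact about uniform algebras that we quote, beyond elementary Gelfand theory, is the existence of the Shilov boundary.

Some steps have precedents. Norming the difference of the images of two opposite points and then passing to a limit is the device behind Figiel's theorem \cite{figiel}; see also L\"ovblom \cite{lovblom} for nonlinear isometries of spaces of continuous functions. The plan of proving a pointwise formula and then extending homogeneously is that of \cite{wang,host}. Other borrowed steps are credited where they occur.

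\section{Isometries between the spheres of uniform algebras}\label{sec2}
By a uniform algebra on a compact Hausdorff space $X$ we mean a closed, point-separating subalgebra $A$ of the complex algebra $C(X)$ with $1\in A$. We write $S(A)$ for its unit sphere in the supremum norm and $M_A$ for its maximal ideal space, and we identify $f\in A$ with its Gelfand transform. Scalars are identified with constant functions, and $\bbT$ is the unit circle. A formula containing $\pm$ or $\mp$ is asserted once with the upper signs and once with the lower signs.

The result to be proved is \cite[Theorem 2.1]{host}.

\begin{theorem}\label{main}
Let $T:S(A)\to S(B)$ be a surjective isometry, where $A$ is a uniform algebra on $X$ and $B$ is a uniform algebra on $Y$. Then $T$ extends to a surjective real-linear isometry $\widetilde T:A\to B$. Moreover, $|T(1)|=1$ on $M_B$, and there are a homeomorphism $\Psi:M_B\to M_A$ and a partition of $M_B$ into two possibly empty clopen sets $M_{B+}$ and $M_{B-}$ such that, for all $f\in A$,
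\[
\widetilde T(f)=
\begin{cases}
T(1)\cdot (f\circ\Psi) & \text{on } M_{B+},\\
T(1)\cdot \overline{f\circ\Psi} & \text{on } M_{B-}.
\end{cases}
\]
\end{theorem}

There is a smallest closed subset of $X$ on which every $f\in A$ attains its maximum modulus, the Shilov boundary \cite[Chapter I]{gamelin}. Restriction to this set is an isometric algebra isomorphism onto a uniform algebra. Hence \emph{we assume from now on that $X$ and $Y$ are the Shilov boundaries of $A$ and $B$}. We then have the following.
\begin{itemize}
\item[(a)] For every non-empty open set $U\subset X$ there is $p\in S(A)$ with $|p|<1$ on $X\setminus U$.
\item[(b)] For distinct $x,x'\in X$ there is $f\in S(A)$ with $f(x)=0\ne f(x')$.
\end{itemize}
Statement (a) expresses the minimality of $X$. For (b), normalize $g-g(x)$, where $g\in A$ separates $x$ from $x'$.

We fix $T$ as in Theorem \ref{main}. The hypotheses are symmetric, so everything proved for $A$ and $T$ also holds for $B$ and $T^{-1}$.

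\section{An inequality from antipodal pairs}\label{sec3}
Functions with values in the disk $|z-\frac12|\le\frac12$ also occur in \cite[Section 5]{host}, where they come from a conformal map onto a rhombus. For us a M\"obius map is enough.

\begin{lemma}\label{bump}
Let $U\subset X$ be open and non-empty, and let $\varepsilon>0$. Then there is $u\in S(A)$ with $|u-\frac12|\le\frac12$ on $X$ and $|u|\le\varepsilon$ on $X\setminus U$.
\end{lemma}
\begin{proof}
Take $p$ as in (a), multiplied by a unimodular constant so that it takes the value $1$. For a positive integer $n$ put $h=n(1-p)$ and
\[
u=\frac1{1+h}=\frac1{n+1}\Bigl(1-\frac{n}{n+1}\,p\Bigr)^{-1}\in A.
\]
Since $\re h\ge0$, we have $|2u-1|=|1-h|/|1+h|\le1$. Also $u=1$ where $p=1$, so $\|u\|=1$. On the compact set $X\setminus U$ the function $1-p$ has no zero, so $|u|\le\varepsilon$ there if $n$ is large.
\end{proof}

\begin{lemma}\label{key}
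For every $(x,\lambda)\in X\times\bbT$ there is $(y,\mu)\in Y\times\bbT$ such that
\begin{equation}\label{ineq}
|T(f)(y)\pm\mu|\le\max\Bigl\{1,\ \Bigl|f(x)\pm\frac\lambda2\Bigr|+\frac12\Bigr\}
\qquad\text{for all } f\in S(A).
\end{equation}
\end{lemma}
\begin{proof}
Denote the right-hand side by $\rho_\pm(f)$. For a finite set $E\subset S(A)$ and $\varepsilon>0$, consider the compact set
\[
K(E,\varepsilon)=\{(y,\mu)\in Y\times\bbT:\ |T(f)(y)\pm\mu|\le\rho_\pm(f)+\varepsilon\ \text{ for all } f\in E\}.
\]
We need a point common to all these sets. Any finite intersection of them contains another one, so it suffices to show that each is non-empty.

Choose an open neighborhood $U$ of $x$ on which $|f-f(x)|\le\varepsilon$ for all $f\in E$, and take $u$ from Lemma \ref{bump}. Let $f\in E$. Outside $U$ we have $|f\pm\lambda u|\le1+\varepsilon$, and on $U$ we have
\[
|f\pm\lambda u|\le|f-f(x)|+\Bigl|f(x)\pm\frac\lambda2\Bigr|+\Bigl|u-\frac12\Bigr|
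\le\varepsilon+\Bigl|f(x)\pm\frac\lambda2\Bigr|+\frac12.
\]
Thus $\|f\pm\lambda u\|\le\rho_\pm(f)+\varepsilon$.

The functions $T(\lambda u)$ and $T(-\lambda u)$ have norm $1$ and are at distance $2$. Hence there is $(y,\mu)\in Y\times\bbT$ with $T(\pm\lambda u)(y)=\pm\mu$. For $f\in E$ we get
\[
|T(f)(y)\pm\mu|\le\|T(f)-T(\mp\lambda u)\|=\|f\pm\lambda u\|\le\rho_\pm(f)+\varepsilon,
\]
so $(y,\mu)\in K(E,\varepsilon)$.
\end{proof}

\section{A formula for $T(f)$ on the Shilov boundary}\label{sec4}
\begin{lemma}\label{zeros}
The relation between $x\in X$ and $y\in Y$ given by
\begin{equation}\label{rel}
f(x)=0\iff T(f)(y)=0\qquad\text{for all } f\in S(A)
\end{equation}
is the graph of a bijection $\phi:X\to Y$. In Lemma \ref{key} we have $y=\phi(x)$, whatever $\lambda$ is.
\end{lemma}
\begin{proof}
Let $x,\lambda,y,\mu$ satisfy \eqref{ineq}. If $f(x)=0$, then $|T(f)(y)\pm\mu|\le1$, which forces $T(f)(y)=0$. The same argument for $T^{-1}$ gives a point $x'\in X$ such that $T(f)(y)=0$ implies $f(x')=0$. By (b) we have $x'=x$, so \eqref{rel} holds.

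Thus every $x$ is related to some $y$, and by symmetry every $y$ is related to some $x$. By (b), applied to $A$ and to $B$, no point is related to two different points.
\end{proof}

Since \eqref{rel} is symmetric, the bijection attached to $T^{-1}$ is $\phi^{-1}$.

In the next proof, the comparison of sums and differences on the circle is similar to \cite[Lemma 4.3]{host} and \cite[Lemma 4.2]{ehmm}. The last step, which finds the modulus by symmetry and then the argument from equality in the triangle inequality, follows \cite[proof of Theorem 2.1]{chmp}.

\begin{lemma}\label{form}
Let $x\in X$ and $y=\phi(x)$. Then $|T(1)(y)|=1$, and one of the two identities
\begin{equation}\label{formula}
T(f)(y)=T(1)(y)\,f(x),\qquad T(f)(y)=T(1)(y)\,\overline{f(x)}
\end{equation}
holds for all $f\in S(A)$ simultaneously.
\end{lemma}
\begin{proof}
By Lemmas \ref{key} and \ref{zeros}, for each $\lambda\in\bbT$ we can choose $\mu=\tau(\lambda)\in\bbT$ so that \eqref{ineq} holds with the given $x$ and $y$.

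We first determine $\tau$. Apply \eqref{ineq} to the preimage $f=T^{-1}(\pm\tau(\lambda))$ of a constant function. The left-hand side is $2$, so $|f(x)\pm\lambda/2|\ge3/2$. As $|f(x)|\le1$, this means that
\[
T^{-1}(\pm\tau(\lambda))(x)=\pm\lambda.
\]
Since $T^{-1}$ is an isometry, for $\lambda,\nu\in\bbT$ we obtain
\[
|\lambda\pm\nu|=\bigl|T^{-1}(\tau(\lambda))(x)-T^{-1}(\mp\tau(\nu))(x)\bigr|\le|\tau(\lambda)\pm\tau(\nu)|.
\]
Squaring these two inequalities gives $\re(\lambda\overline\nu)=\re\bigl(\tau(\lambda)\overline{\tau(\nu)}\bigr)$, so $\tau$ preserves the Euclidean inner product of the plane. Therefore $\tau(1),\tau(i)$ is an orthonormal basis, and $\tau(\lambda)=(\re\lambda)\tau(1)+(\im\lambda)\tau(i)$. In other words, $\tau$ is one of the maps $\lambda\mapsto\tau(1)\lambda$ and $\lambda\mapsto\tau(1)\overline\lambda$.

Now let $f\in S(A)$. Since $\tau$ is onto, we can write $T(f)(y)=r\tau(\lambda)$ with $r\ge0$ and $\lambda\in\bbT$. By \eqref{ineq},
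\begin{equation}\label{chain}
1+r\le\max\Bigl\{1,\ \Bigl|f(x)+\frac\lambda2\Bigr|+\frac12\Bigr\}\le1+|f(x)|.
\end{equation}
Thus $|T(f)(y)|\le|f(x)|$. The same result for $T^{-1}$ and $\phi^{-1}$ is the reverse inequality. Hence $|f(x)|=r$, and equality holds throughout \eqref{chain}. If $r>0$, this gives $|f(x)+\lambda/2|=|f(x)|+1/2$, so $f(x)=r\lambda$. If $r=0$, then $f(x)=r\lambda$ is trivial. So $T(f)(y)=r\tau(\lambda)$ equals $\tau(1)f(x)$ or $\tau(1)\overline{f(x)}$, according to the form of $\tau$. Taking $f=1$ shows that $\tau(1)=T(1)(y)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}
What remains is algebra. The argument for the invertibility of $T(1)$ is taken from \cite[Section 7]{host}. The description of real-algebra isomorphisms is known \cite[Theorem 2.1]{hm}, and we include its short proof.

\begin{proof}[Proof of Theorem \ref{main}]
Define $\widetilde T(rf)=rT(f)$ for $r\ge0$ and $f\in S(A)$. This is a norm-preserving bijection of $A$ onto $B$ which extends $T$. By homogeneity, Lemma \ref{form} holds for $\widetilde T$ and all $f\in A$. The right-hand sides in \eqref{formula} are real-linear in $f$, and $\phi(X)=Y$. Hence $\widetilde T$ is real-linear, and so it is an isometry.

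Put $w=T(1)$. By Lemma \ref{form} we also have $|w|=1$ on $Y$ and
\[
w\,\widetilde T(fg)=\widetilde T(f)\,\widetilde T(g)\qquad(f,g\in A).
\]
The choice $f=g=T^{-1}(1)$ shows that $w$ is invertible in $B$. Since $\|w\|=\|w^{-1}\|=1$, we get $|w|=1$ on $M_B$. The same identity shows that $L=w^{-1}\widetilde T$ is a unital real-algebra isomorphism of $A$ onto $B$.

Regard the points of $M_A$ and $M_B$ as characters. As $L(i)^2=-1$, the sets
\[
M_{B\pm}=\{m\in M_B:\ m(L(i))=\pm i\}
\]
form a clopen partition of $M_B$. Put $\Psi(m)=m\circ L$ for $m\in M_{B+}$ and $\Psi(m)=\overline{m\circ L}$ for $m\in M_{B-}$. Each $\Psi(m)$ is real-linear and multiplicative and sends $i$ to $i$, so it is a character of $A$. The map $\Psi:M_B\to M_A$ is weak$^*$ continuous on each of the two clopen sets, hence on $M_B$.

The same construction for $L^{-1}$ gives a continuous map $\Psi':M_A\to M_B$. The character $\Psi'(\Psi(m))$ is either $m$ or $\overline m$, and it is complex-linear, so it is $m$. Likewise $\Psi\circ\Psi'$ is the identity. Thus $\Psi$ is a homeomorphism. By the definition of $\Psi$, the equation $\widetilde T(f)=wL(f)$ is the required formula.
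\end{proof}

\section{Remarks}\label{sec6}
In Sections \ref{sec3} and \ref{sec4}, multiplication and completeness are used only to prove Lemma \ref{bump}. Hence Lemma \ref{form} and the existence of the real-linear isometric extension hold for any two complex subspaces of $C(X)$ and $C(Y)$, closed or not, which contain the constants, separate points and satisfy the conclusion of Lemma \ref{bump}.

The argument applies Lemma \ref{key} to both $T$ and $T^{-1}$, and it uses the constant functions. As it stands, it therefore does not reprove the later results on arbitrary complex target spaces \cite{hatori} or on algebras without unit \cite{chmp}.

\end{document}
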